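\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\lgc}[1]{\textbf{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\thy}{\mathit{th}}
\newcommand{\sub}{\mathit{sub}}
\newcommand{\md}{\mathit{md}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\title{Short Witnesses for the Completeness Problem\\ for Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Achilleos showed that, for the standard modal logics between \lgc{K} and
\lgc{S5}, recognizing complete formulas has the same complexity as recognizing
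valid ones, apart from some trivial cases. We give a simpler proof. By comparing
an arbitrary model of a formula with one filtered model, we show that an
incomplete formula always leaves undecided a formula of polynomial size. The
\PSPACE\ and \coNP\ upper bounds both follow by guessing that formula.
\end{abstract}

\section{Introduction}

A formula $\varphi$ \emph{decides} a formula $\psi$ in a modal logic $l$ if $l$
proves $\varphi\to\psi$ or $\varphi\to\neg\psi$. It is \emph{complete} for $l$ if
it decides every formula built from its own propositional variables. The
completeness problem for $l$ is the task of recognizing such formulas.
Achilleos~\cite{Ach} introduced this problem and classified it for the extensions
of \lgc{K} by the axioms $D$, $T$, $4$, and $5$. It is \PSPACE-complete for
\lgc{K}, \lgc{K4}, \lgc{D4}, and \lgc{S4}, and \coNP-complete in the presence of
axiom~$5$, while in \lgc{D} and \lgc{T} no satisfiable formula that contains a
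variable is complete. We give a short proof of this classification, which is
stated in full as Theorem~\ref{thm:class}.

The difficult part is the \PSPACE\ upper bound. In~\cite{Ach} it comes from the
CC Procedure, which explores a tableau while searching for a failure of
bisimilarity. To prove that procedure correct, one extracts a terminating run from
two non-bisimilar models, shortens the run to linear length, and shows by several
model constructions that completeness passes from a tableau state to its children.
The logic \lgc{K} and the transitive logics need different arguments, and the
logics with axiom~$5$ need a different algorithm. Aceto, Achilleos, Francalanza,
and Ing\'olfsd\'ottir~\cite{AAFI} later extended the results to logics with fixed
points. For nested simulation, the analogous problem has been solved with games
played on tableaux~\cite{AACI}.

We replace both algorithms of~\cite{Ach} by a single guess. The \emph{type} of a
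state is the set of subformulas of $\varphi$ that hold there. A short formula can
say that some state $k$ steps away has type $s$ and has (or lacks) a successor of
type $t$. By filtration, a satisfiable $\varphi$ has a model with at most one state
of each type. If $\varphi$ decides all these short formulas, then matching states
by type is a bisimulation from any model of $\varphi$ to this one, so $\varphi$ is
complete. There is no run to analyse, and the algorithm never needs to construct
the filtered model.

The ingredients have earlier sources. Filtration is due to Lemmon and
Scott~\cite{LS} and Segerberg~\cite{Seg}. Describing a finite structure by naming
its states and listing its edges and non-edges is the idea behind Jankov--Fine
formulas~\cite{Fine,BRV}; here the names are types. Our short formulas also have
two precursors in~\cite{Ach}: the CC Procedure asks whether one maximal consistent
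set forces a successor satisfying another, and short distinguishing formulas are
used for the logics with axiom~$5$. Our treatment of the trivial cases and of the
lower bound adapts that of~\cite{Ach}. What we contribute is
Theorem~\ref{thm:main} and its proof. Beyond Kripke completeness and invariance
under bisimulation, the only results we quote concern the complexity of
satisfiability.

\paragraph*{Overview}
Section~\ref{sec:back} fixes notation. Section~\ref{sec:filt} recalls filtration,
with a proof, and Section~\ref{sec:triv} disposes of the trivial cases.
Section~\ref{sec:complexity} states the classification, proves the lower bounds,
and derives the upper bounds from Theorem~\ref{thm:main}, which is proved in
Section~\ref{sec:proof}. Section~\ref{sec:var} records two by-products.

\section{Background}\label{sec:back}

The notions in this section are standard; see~\cite{BRV}.

\subsection{Modal Logic}

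Formulas are given by
\[
\varphi ::= \bot \mid p \mid \neg\varphi \mid \varphi\wedge\varphi \mid
\Diamond\varphi ,
\]
with $\top$, $\vee$, $\to$, and $\Box$ as the usual abbreviations and
$\bigwedge\emptyset=\top$. We write $|\varphi|$ for the length of $\varphi$,
$\md(\varphi)$ for its modal depth, $\sub(\varphi)$ for its set of subformulas, and
$P(\varphi)$ for its set of variables. The formulas with variables in $P$ form the
set $L(P)$.

A \emph{logic} is an extension of the least normal modal logic \lgc{K} by some,
possibly none, of the axioms
\[
D\colon \Diamond\top, \qquad
T\colon \Box\varphi\to\varphi, \qquad
4\colon \Box\varphi\to\Box\Box\varphi, \qquad
5\colon \Diamond\varphi\to\Box\Diamond\varphi .
\]
Logics are named after their axioms, except that $\lgc{S4}=\lgc{K}+T+4$ and
$\lgc{S5}=\lgc{S4}+5$. Thus every logic other than \lgc{K}, \lgc{D}, and \lgc{T}
has axiom $4$ or axiom $5$.

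A Kripke model $\M=(W,R,V)$ is an \emph{$l$-model} if $R$ is serial, reflexive,
transitive, or euclidean whenever $l$ has $D$, $T$, $4$, or $5$, respectively.
With $R(x)$ for the set of successors of $x$, being euclidean means that $xRy$
implies $R(x)\subseteq R(y)$. If $\M$ is an $l$-model and $\M,w\models\varphi$,
then $(\M,w)$ is a \emph{pointed $l$-model of $\varphi$}, and $\varphi$ is
\emph{$l$-satisfiable}. By Kripke completeness, $\vdash_l\varphi$ holds exactly
when $\neg\varphi$ is not $l$-satisfiable.

\begin{definition}
A formula $\varphi$ \emph{decides} $\psi$ in $l$ if $\vdash_l\varphi\to\psi$ or
$\vdash_l\varphi\to\neg\psi$. It is \emph{complete} for $l$ if it decides every
$\psi\in L(P(\varphi))$.
\end{definition}

Equivalently, $\varphi$ decides $\psi$ when $\psi$ has the same truth value in all
pointed $l$-models of $\varphi$. Unsatisfiable formulas are vacuously complete.

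\subsection{Bisimulation}

A \emph{bisimulation modulo $P$} is a relation $Z$ between the states of two models
such that, whenever $xZy$, the states $x$ and $y$ agree on the variables in $P$,
every successor of $x$ is related to a successor of $y$, and every successor of
$y$ has a successor of $x$ related to it. By induction on formulas, related states
agree on all of $L(P)$. So, to show that $\varphi$ is complete, it is enough to
show that all its pointed $l$-models are bisimilar modulo $P(\varphi)$ to one fixed
pointed model. Also, restricting an $l$-model to the states reachable from a state
$w$ (in zero or more steps) gives an $l$-model and preserves truth.

\subsection{The Complexity of Satisfiability}

\begin{theorem}\label{thm:sat}
\begin{enumerate}
\item Satisfiability for \lgc{K}, \lgc{K4}, \lgc{D4}, and \lgc{S4} is
\PSPACE-complete \textup{(\cite{Lad}; see also \cite{Mas})}.
\item For \lgc{K} and \lgc{K4}, this remains true for formulas without variables
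\textup{\cite{CR}}.
\item Satisfiability for a logic with axiom $5$ is \NP-complete
\textup{\cite{Lad,HR}}.
\end{enumerate}
\end{theorem}

\section{The Completeness Problem and Filtration}\label{sec:filt}

We begin with the well-known shape of euclidean models (compare~\cite{HR}).

\begin{lemma}\label{lem:eucl}
If $R$ is euclidean and $w$ is a state, then there is a set $C$ of states, all
reachable from $w$ in two steps, such that $R(w)\subseteq C$ and $R(y)=C$ for every
$y\in C$.
\end{lemma}

\begin{proof}
If $R(w)=\emptyset$, let $C=\emptyset$. Otherwise, fix $u\in R(w)$ and let
$C=R(u)$, so that $u\in R(w)\subseteq C$. For $y\in C$ we have $C\subseteq R(y)$.
In particular $yRu$, which gives $R(y)\subseteq C$.
\end{proof}

The states reachable from $w$ are thus those of $\{w\}\cup C$. Under transitivity a
single step is enough, and so we have the following.

\begin{corollary}\label{cor:two}
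If $l$ has axiom $4$ or $5$, then in an $l$-model every state that is reachable
from $w$ is reachable from $w$ in at most two steps.
\end{corollary}

Given $\varphi$, the \emph{type} of a state $x$ of $\M$ is
$\tp(x)=\{\psi\in\sub(\varphi)\mid \M,x\models\psi\}$.

\begin{lemma}[Filtration]\label{lem:filt}
An $l$-satisfiable formula $\varphi$ has a pointed $l$-model in which distinct
states have distinct types.
\end{lemma}

\begin{proof}
Let $(\M,w)$ be a pointed $l$-model of $\varphi$, where $\M=(W,R,V)$ and every
state is reachable from $w$. Let $S_0=\{(\tp(x),\tp(y))\mid xRy\}$. Let $S$ be the
transitive closure of $S_0$ if $l$ has axiom $4$, and let $S=S_0$ otherwise. The
model $\F$ has the set of states $\tp(W)$ and the relation $S$, and it makes $p$
true at $s$ when $p\in s$.

Seriality and reflexivity pass from $R$ to $S$, and $S$ is transitive when this is
required. If $l$ has axiom $5$, take $C$ from Lemma~\ref{lem:eucl}. Every $R$-edge
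ends in $C$, and $C\times C\subseteq R$. Hence every $S$-edge ends in $\tp(C)$, and
$\tp(C)\times\tp(C)\subseteq S$, so $S$ is euclidean. Thus $\F$ is an $l$-model.

We show by induction on $\psi\in\sub(\varphi)$ that $\F,s\models\psi$ iff
$\psi\in s$. The atomic and Boolean cases are immediate, so consider
$\Diamond\psi\in\sub(\varphi)$. If $\Diamond\psi\in s=\tp(x)$, then $x$ has a
successor $y$ with $\psi\in\tp(y)$, and $s\,S\,\tp(y)$. Conversely, suppose that
$sSt$ and $\psi\in t$. If the target of an $S_0$-edge contains $\psi$, then its
source contains $\Diamond\psi$. When $R$ is transitive, the same follows if the
target contains $\Diamond\psi$. Going backwards along an $S_0$-path from $s$ to
$t$, which is a single edge unless $l$ has axiom $4$, we get $\Diamond\psi\in s$.

So each state $s$ of $\F$ has type $s$, and $\F,\tp(w)\models\varphi$.
\end{proof}

\section{The Completeness Problem and Its Trivial Cases}\label{sec:triv}

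Here we determine which logics have satisfiable complete formulas. The arguments
are variants of those in~\cite[Section~4]{Ach}. Of this section, the proof of
Theorem~\ref{thm:main} uses only Lemma~\ref{lem:layers}(1).

\subsection{Completeness without Introspection}

\begin{lemma}\label{lem:layers}
Let $\varphi$ be $l$-satisfiable and let $d=\md(\varphi)$.
\begin{enumerate}
\item If $l=\lgc{K}$, then $\varphi\wedge\neg\Diamond^{d+1}\top$ is
$l$-satisfiable.
\item If $l\in\{\lgc{D},\lgc{T}\}$ and $p\in P(\varphi)$, then $\varphi$ does not
decide $\Box^{d+1}\Diamond^{d+1}p$, and so it is incomplete.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\M,w)$ be a pointed $l$-model of $\varphi$, with relation $R$. Make copies
$(x,0),\dots,(x,d)$ of each state $x$, all with the valuation of $x$, and put an
edge from $(x,i)$ to $(y,i+1)$ whenever $xRy$ and $i<d$. For \lgc{D} and \lgc{T},
add a state $z$ with an arbitrary valuation, and edges to $z$ from $z$ and from
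every $(x,d)$. For \lgc{T}, also add a loop at every state. The result is an
$l$-model.

For $i<d$, the successors of $(x,i)$ have second coordinate at most $i+1$, and
their first coordinates make up exactly $R(x)$. By induction on $\psi$, the states
$(x,i)$ and $x$ therefore agree on $\psi$ whenever $\md(\psi)\le d-i$. In
particular, $\varphi$ holds at $(w,0)$.

For \lgc{K}, the new model has no path of length $d+1$, which proves (1). For
\lgc{D} and \lgc{T}, every state has a path of length exactly $d+1$ to $z$, and $z$
is its own only successor. So $\Box^{d+1}\Diamond^{d+1}p$ holds at $(w,0)$ iff $p$
holds at $z$, and this we were free to choose.
\end{proof}

\subsection{Completeness and One-State Models}

We call a one-state model a \emph{loop} if its state is reflexive, and a \emph{dead
end} otherwise. A loop is a model for every logic, and a dead end is a model for
every logic that has neither $D$ nor $T$. For a finite set $Q$ of variables, let
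\[
\chi_Q=\begin{cases}
\bigwedge Q\wedge\Box\bot & \text{if $l$ has neither $D$ nor $T$,}\\
\bigwedge Q\wedge\Box\bigwedge Q\wedge\Box\Box\bigwedge Q & \text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:chi}
If $l\notin\{\lgc{D},\lgc{T}\}$, then $\chi_Q$ is satisfiable and complete for $l$.
\end{lemma}

\begin{proof}
In the first case, $\chi_Q$ holds in a dead end where $\bigwedge Q$ is true, and
all its pointed models are bisimilar modulo $Q$ to this one. In the second case, it
holds in a loop where $\bigwedge Q$ is true. Here $l$ has axiom $4$ or $5$, so by
Corollary~\ref{cor:two} every reachable state of a pointed $l$-model of $\chi_Q$
satisfies $\bigwedge Q$. Each of these states also has a successor, so relating
them all to the loop is a bisimulation modulo $Q$.
\end{proof}

\begin{lemma}\label{lem:novar}
If $l$ has $D$ or $T$, then all formulas without variables are complete for $l$.
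For \lgc{K5} and \lgc{K45}, the completeness of such formulas can be decided in
polynomial time.
\end{lemma}

\begin{proof}
If every state reachable from $w$ has a successor, then $w$ is bisimilar modulo
$\emptyset$ to a loop. This proves the first claim. By Lemma~\ref{lem:eucl}, it
also applies to every state of a euclidean model that has a successor. The other
states are bisimilar modulo $\emptyset$ to a dead end. Since $\Box\bot$
distinguishes the loop from the dead end, a formula without variables is incomplete
for \lgc{K5} or \lgc{K45} exactly when it holds in both.
\end{proof}

\section{The Complexity of Deciding Completeness}\label{sec:complexity}

We can now state the classification.

\begin{theorem}[Achilleos~\cite{Ach}]\label{thm:class}
For every logic $l$, the complexity of the completeness problem for $l$ is as shown
in Table~\ref{tab:class}.
\end{theorem}

\begin{table}[ht]
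\centering
\begin{tabular}{|r|c|c|}
\hline
Logic & $P(\varphi)=\emptyset$ & $P(\varphi)\neq\emptyset$\\
\hline
\lgc{K}, \lgc{K4} & \PSPACE-complete & \PSPACE-complete\\
\lgc{D}, \lgc{T} & always complete & complete only if unsatisfiable\\
\lgc{D4}, \lgc{S4} & always complete & \PSPACE-complete\\
\lgc{K5}, \lgc{K45} & in \textsf{P} & \coNP-complete\\
other logics with $5$ & always complete & \coNP-complete\\
\hline
\end{tabular}
\caption{The completeness problem on input $\varphi$. Hardness is under
polynomial-time many-one reductions.}
\label{tab:class}
\end{table}

Lemmas~\ref{lem:layers}(2) and~\ref{lem:novar} account for all entries except those
that say \PSPACE-complete or \coNP-complete. For these,
Proposition~\ref{prp:lower} gives hardness and Corollary~\ref{cor:upper} gives
membership. From now on, $l\notin\{\lgc{D},\lgc{T}\}$.

\subsection{A Lower Bound}

As in~\cite{Ach}, we take a disjunction with a formula that is known to be
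complete. A fresh variable shortens the argument; fresh symbols serve a similar
purpose in~\cite[Theorem~4.4]{BCY}.

\begin{proposition}\label{prp:lower}
Unsatisfiability for $l$ reduces in polynomial time to completeness for $l$ of
formulas with variables. For \lgc{K} and \lgc{K4}, there is also such a reduction
between the variable-free versions of the two problems.
\end{proposition}

\begin{proof}
Given $\varphi$, pick $q\notin P(\varphi)$, let $Q=P(\varphi)\cup\{q\}$, and output
$\chi_Q\vee(\varphi\wedge\neg q)$. If $\varphi$ is unsatisfiable, then the output
is equivalent to $\chi_Q$ and has the same variables, so it is complete. Otherwise
both disjuncts are satisfiable, and the output does not decide $q$.

In the variable-free case, output $\Box\bot\vee\Diamond\varphi$. If $\varphi$ is
unsatisfiable, this is equivalent to $\chi_\emptyset$. Otherwise, add to a model of
$\varphi$ a new state with an edge to every old state. This preserves transitivity
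and shows that $\Diamond\varphi$ is satisfiable, so the output does not decide
$\Box\bot$.
\end{proof}

With Theorem~\ref{thm:sat}, this gives all the lower bounds of
Table~\ref{tab:class}.

\subsection{Upper Bounds}

For $s\subseteq\sub(\varphi)$, the formula
\[
\thy(s)=\bigwedge_{\psi\in s}\psi\ \wedge
\bigwedge_{\psi\in\sub(\varphi)\setminus s}\neg\psi
\]
holds at precisely the states of type $s$.

\begin{definition}
A \emph{test} for $\varphi$ is a formula
\[
\Diamond^k\bigl(\thy(s)\wedge\Diamond\thy(t)\bigr)
\qquad\text{or}\qquad
\Diamond^k\bigl(\thy(s)\wedge\neg\Diamond\thy(t)\bigr),
\]
where $s,t\subseteq\sub(\varphi)$ and $0\le k\le\md(\varphi)+2$.
\end{definition}

Every test belongs to $L(P(\varphi))$ and has length $O(|\varphi|^2)$.

\subsubsection*{The Test Procedure for $l$ on $\varphi$}
\begin{quote}
Guess a test $\theta$ for $\varphi$. Accept if $\varphi\wedge\theta$ and
$\varphi\wedge\neg\theta$ are both $l$-satisfiable, and reject otherwise.
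\end{quote}

Like the CC Procedure, this runs in non-deterministic polynomial time with an
oracle for satisfiability. The next theorem takes the place of the correctness
theorem for the CC Procedure, and it covers the logics with axiom $5$ as well.

\begin{theorem}\label{thm:main}
A formula is complete for $l$ if and only if it decides all its tests in $l$. That
is, the Test Procedure accepts exactly the incomplete formulas.
\end{theorem}

\begin{corollary}\label{cor:upper}
The completeness problem is in \PSPACE\ for \lgc{K}, \lgc{K4}, \lgc{D4}, and
\lgc{S4}, and in \coNP\ for the logics with axiom $5$.
\end{corollary}

\begin{proof}
We use Theorem~\ref{thm:sat}. In the first case, go through the tests one at a
time, reusing the space for the two satisfiability checks. In the second case,
incompleteness is certified by a test $\theta$ together with \NP\ certificates for
the satisfiability of $\varphi\wedge\theta$ and of $\varphi\wedge\neg\theta$.
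\end{proof}

\section{The Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A complete formula decides its tests by definition. Conversely, assume that
$\varphi$ decides all its tests, and let $d=\md(\varphi)$. We may assume that
$\varphi$ is $l$-satisfiable. By Lemma~\ref{lem:filt}, fix a pointed $l$-model
$(\F,r)$ of $\varphi$ in which distinct states have distinct types. Let $(\M,w)$ be
any pointed $l$-model of $\varphi$. It suffices to show that $(\M,w)$ and $(\F,r)$
are bisimilar modulo $P(\varphi)$.

For a state $x$ of $\M$ and $t\subseteq\sub(\varphi)$, let $\alpha_{x,t}$ be
whichever of $\Diamond\thy(t)$ and $\neg\Diamond\thy(t)$ holds at $x$. If there is
a path of length $k\le d+2$ from $w$ to $x$, then
$\Diamond^k(\thy(\tp(x))\wedge\alpha_{x,t})$ is a test that holds at $w$. As
$\varphi$ decides it,
\begin{equation}\label{eq:key}
\vdash_l\ \varphi\to\Diamond^k\bigl(\thy(\tp(x))\wedge\alpha_{x,t}\bigr).
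\tag{$*$}
\end{equation}

\paragraph{Every state reachable from $w$ has such a path.}
If $l$ has axiom $4$ or $5$, this is Corollary~\ref{cor:two}. If $l=\lgc{K}$, then
no path of length $d+1$ starts at $w$, since otherwise \eqref{eq:key} would give
$\vdash_l\varphi\to\Diamond^{d+1}\top$, contrary to Lemma~\ref{lem:layers}(1).

\paragraph{Matching states by type is a bisimulation.}
Let $x$ be reachable from $w$. Since $\F,r\models\varphi$, we learn from
\eqref{eq:key} that for each $t$ some state of $\F$ has type $\tp(x)$ and satisfies
$\alpha_{x,t}$. But $\F$ has at most one state of that type, so \emph{it is the same
state for every $t$}. Call it $f(x)$. As $f(x)$ satisfies every $\alpha_{x,t}$, the
same types occur among the successors of $x$ as among the successors of $f(x)$.
Taking $x=w$ and $k=0$ in \eqref{eq:key} shows that $f(w)=r$.

We check that the graph of $f$ is a bisimulation modulo $P(\varphi)$.
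\begin{itemize}
\item The states $x$ and $f(x)$ have the same type, so they agree on $P(\varphi)$.
\item If $x'$ is a successor of $x$, then $f(x)$ has a successor of type $\tp(x')$,
which can only be $f(x')$.
\item If $y$ is a successor of $f(x)$, then $x$ has a successor $x'$ of type
$\tp(y)$, and then $f(x')=y$.
\end{itemize}
This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:class}. \qed

\section{Variations and Further Remarks}\label{sec:var}

We close with two consequences for variations that are considered
in~\cite[Section~7]{Ach}.

\subsection{Requiring Satisfiability}

The reductions of Proposition~\ref{prp:lower} always output satisfiable formulas,
so the lower bounds do not depend on counting unsatisfiable formulas as complete.
Adding one satisfiability check to the upper bound, we recover the result
of~\cite{Ach} that recognizing the formulas that are both satisfiable and complete
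is \PSPACE-complete for \lgc{K}, \lgc{K4}, \lgc{D4}, and \lgc{S4}.

\subsection{Completeness and Modal Depth}

One may weaken completeness by asking $\varphi$ to decide only formulas of bounded
modal depth. A test with prefix $\Diamond^k$ has depth $\md(\varphi)+k+1$, and
Section~\ref{sec:proof} needs only $k\le1$ under axiom $4$ and only $k\le2$ under
axiom $5$. Hence, in a logic with axiom $4$, a formula $\varphi$ is complete as soon
as it decides the formulas of $L(P(\varphi))$ of depth at most $\md(\varphi)+2$. In
a logic with axiom $5$, depth $\md(\varphi)+3$ suffices.

\begin{thebibliography}{99}

\bibitem{AACI}
L.~Aceto, A.~Achilleos, A.~Chalki, and A.~Ing\'olfsd\'ottir.
The complexity of deciding characteristic formulae modulo nested simulation
(extended abstract). In \emph{GandALF 2025}. arXiv:2509.14089.

\bibitem{AAFI}
L.~Aceto, A.~Achilleos, A.~Francalanza, and A.~Ing\'olfsd\'ottir.
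The complexity of identifying characteristic formulae.
\emph{Journal of Logical and Algebraic Methods in Programming}, 112:100529, 2020.

\bibitem{Ach}
A.~Achilleos. The completeness problem for modal logic. arXiv:1605.01004, 2016.

\bibitem{BCY}
J.~van Benthem, B.~ten Cate, and X.~Yang.
When do modal definability and preservation theorems transfer to the finite?
arXiv:2603.12171, 2026.

\bibitem{BRV}
P.~Blackburn, M.~de Rijke, and Y.~Venema. \emph{Modal Logic}.
Cambridge University Press, 2001.

\bibitem{CR}
A.~V. Chagrov and M.~N. Rybakov.
How many variables does one need to prove PSPACE-hardness of modal logics?
In \emph{Advances in Modal Logic}, volume~4, pages 71--82, 2003.

\bibitem{Fine}
K.~Fine. An ascending chain of S4 logics. \emph{Theoria}, 40:110--116, 1974.

\bibitem{HR}
J.~Y. Halpern and L.~C. R\^ego.
Characterizing the NP-PSPACE gap in the satisfiability problem for modal logic.
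\emph{Journal of Logic and Computation}, 17(4):795--806, 2007.

\bibitem{Lad}
R.~E. Ladner.
The computational complexity of provability in systems of modal propositional
logic. \emph{SIAM Journal on Computing}, 6(3):467--480, 1977.

\bibitem{LS}
E.~J. Lemmon, in collaboration with D.~Scott.
\emph{An Introduction to Modal Logic}. Blackwell, 1977.

\bibitem{Mas}
F.~Massacci. Single step tableaux for modal logics.
\emph{Journal of Automated Reasoning}, 24(3):319--364, 2000.

\bibitem{Seg}
K.~Segerberg. \emph{An Essay in Classical Modal Logic}.
Filosofiska Studier 13, Uppsala University, 1971.

\end{thebibliography}
\end{document}
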